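\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\Toll}{\textsc{B-Toll}}
\newcommand{\Laps}{\textsc{B-LapsSet}}
\newcommand{\Equi}{\textsc{B-EquiSet}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Non-Clairvoyant Data Broadcast with Dependencies:\\ Random Restarts Make Speed $1+\eps$ Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A server broadcasts items of unknown lengths to users who request sets of items and must download each item from its beginning. The objective is the average flow time. Robert and Schabanel gave a constant-competitive algorithm with speed $4+\eps$. Later algorithms with speed $1+\eps$ either use the item lengths or let users join a broadcast midway. We give a $(1+\eps)$-speed $O(e^{1/\eps}/\eps^6)$-competitive algorithm that does neither, and we prove that the optimal ratio at this speed is $e^{(1+o(1))/\eps}$. The algorithm is randomized and aborts some of its broadcasts. Both features are necessary: without aborts the speed threshold for a constant ratio is exactly $2$, and without randomness it is at least the golden ratio.

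\medskip\noindent
\textbf{Keywords:} Pull-based broadcast, Dependent requests, Non-clairvoyant scheduling, Restarts, Resource augmentation.
\end{abstract}

\section{Introduction}

\paragraph{Motivations.}
Suppose that a user asks for an item whose broadcast is under way. If the broadcast has barely started, the server should start it again, since otherwise it will send the item twice. If the broadcast is nearly over, starting again wastes almost a whole copy. A server that does not know the length of the item cannot tell these situations apart. We ask how much extra bandwidth is needed to make up for this ignorance.

\paragraph{Pull-based data broadcast with dependencies.}
We consider the problem of Robert and Schabanel~\cite{RS}. Requests arrive online and each asks for a set of items. A request is served once it has received each of these items from beginning to end. One broadcast is shared by all the requests that were waiting for the item when it began. The scheduler is \emph{non-clairvoyant}: it learns the length of an item only by completing a broadcast of it. The schedules of~\cite{RS} can suspend a broadcast but cannot abort it. We study the problem both with and without this restriction, which makes no difference to the optimum.

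\paragraph{Background.}
No online algorithm has a constant ratio without extra speed~\cite{KPV,EP03}. For single-item requests, Edmonds and Pruhs obtained a constant ratio non-clairvoyantly with speed $4+\eps$~\cite{EP03}. Their reduction, applied to their later algorithm LAPS~\cite{EP12}, lowers the speed to $2+\eps$. With dependencies, the main theorem of~\cite{RS} states that the algorithm \Equi{} is $(1+\delta)(4+\eps)$-speed $(2+8/\eps)(1+1/\delta)$-competitive.

Speed $1+\eps$ was reached by Im and Moseley~\cite{IM} for items of unit length. Bansal, Krishnaswamy and Nagarajan~\cite{BKN} then obtained a $(1+\eps)$-speed $O(1/\eps^3)$-competitive algorithm, which extends to arbitrary lengths and to dependent requests. They run LAPS on a fractional relaxation, in which a user may join a broadcast midway, and round the result online. The fractional algorithm is non-clairvoyant, but simulating and rounding it uses the lengths. To our knowledge, no constant ratio was known at any speed below $2$ when lengths are unknown and downloads must start from the beginning, even without dependencies.

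\paragraph{Our contribution.}
We design an algorithm, \Toll, for which any speed above $1$ is enough.

\begin{theorem}[Main result]\label{thm:main}
For all $0<\eps\le1$, \Toll{} is a non-clairvoyant $(1+\eps)$-speed $O(e^{1/\eps}/\eps^6)$-competitive randomized algorithm for online data broadcast with dependencies, when aborts are allowed.
\end{theorem}

No bound on the lengths or on the sizes of the requests is assumed. The ratio is exponentially larger than the one available with known lengths. This is unavoidable, including the constant in the exponent.

\begin{theorem}[The exponent is optimal]\label{thm:exp}
As $\eps\to0$, every non-clairvoyant $(1+\eps)$-speed algorithm has ratio at least $e^{1/\eps-O(1/\sqrt\eps)}$, even if it is randomized and may abort.
\end{theorem}

Theorem~\ref{thm:main} uses two abilities that \Equi{} does not use. The next results show that neither can be dropped. The first also determines the speed threshold in the exact model of~\cite{RS}.

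\begin{theorem}[Without aborts]\label{thm:noabort}
A non-clairvoyant algorithm that never aborts has unbounded ratio at every speed $s<2$, even if it is randomized. For all $\eps>0$, there is a deterministic one that is $(2+\eps)$-speed $2(1+2/\eps)^2$-competitive with dependencies.
\end{theorem}

\begin{theorem}[Without randomness]\label{thm:det}
A deterministic non-clairvoyant algorithm has unbounded ratio at every speed $s<(1+\sqrt5)/2$, even if it may abort.
\end{theorem}

All the lower bounds use only single-item requests. The upper bound of Theorem~\ref{thm:noabort} is a direct combination of ideas from~\cite{EP03,EP12,BKN}, included to show that the threshold is tight.

\Toll{} also has ingredients from earlier work. Serving the latest of the requests that have waited long enough is the idea of~\cite{IM}. Weighting a job by the number of earlier alive jobs comes from the analysis of LAPS, and~\cite{JLZ} interprets this number as a price that the job pays with its waiting time. Randomly shifted geometric thresholds are classical in online search~\cite{KRT} and are used for kill-and-restart scheduling in~\cite{JSSW}.

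\medskip
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:alg} describes \Toll. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds.

\section{Definitions and notations}\label{sec:def}

\paragraph{The problem.}
There are items $I_1,\dots,I_n$ of positive lengths $\ell_1,\dots,\ell_n$, numbered in the order in which they are first requested. Request $j\in\{1,\dots,q\}$ arrives at time $a_j$ and asks for a non-empty set $S_j$ of items, with $a_1\le\dots\le a_q$.

\paragraph{Schedule.}
An $s$-speed schedule divides a bandwidth $s$ among the items at all times. \emph{Volume} means bandwidth integrated over time. Each item has at most one broadcast under way. A broadcast begins when it first receives bandwidth, and its \emph{progress} is the volume it has received. It completes when its progress reaches the length of the item. \emph{Aborting} a broadcast discards its progress.

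\paragraph{Cost.}
Request $j$ \emph{needs} $I\in S_j$ from time $a_j$ until the completion of a broadcast of $I$ that began at or after $a_j$. It is \emph{alive} while it needs some item, that is, during an interval $[a_j,c_j)$. Its flow time is $F_j=c_j-a_j$, and $\ALG=\sum_jF_j$. We fix an optimal $1$-speed schedule $\cO$, with flow times $F_j^*$ and cost $\OPT$. A broadcast of $\cO$ \emph{lies in} an interval if it begins and completes there. The broadcasts lying in an interval have total length at most its duration.

\paragraph{$s$-Speed $c$-competitive algorithms.}
An online algorithm learns of request $j$ at time $a_j$, and of an item when it is first requested. It is $s$-speed $c$-competitive if, with bandwidth $s$, it satisfies $\E[\ALG]\le c\cdot\OPT$ on every fixed instance.

\section{The Algorithm \Toll}\label{sec:alg}

Set
\[
s=1+\eps,\qquad R=e^{1/\eps+3},\qquad\theta=\eps^2/400 .
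\]
The algorithm restarts a broadcast at random volumes spaced by a factor $R$, which wastes a fraction $1/\ln R$ of the item on average. A request that cannot wait for the next such restart may force one. To do so, or to receive bandwidth at all, it must pay with its waiting time a toll to every request that it overtakes.

\paragraph{Warm-up.}
The algorithm first obtains a time scale. Each of the $q_1$ requests arriving at time $a_1$ gives bandwidth $s/q_1$ to one of its items, until a broadcast completes or another request arrives. Let $\Delta>0$ be the duration of this phase. All unfinished broadcasts are then aborted, and the rules below take over.

\paragraph{Sessions.}
Each item $I$ is transmitted in \emph{sessions}. \emph{Opening} a session of $I$ closes the current one, if any, and aborts its broadcast. A session also closes when its broadcast completes. The volume of a session is the volume given to $I$ since it was opened.

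Each session draws an independent uniform $U\in[0,1)$. Its \emph{restart points} are the numbers $R^{U+m}$, $m\in\mathbb Z$. When its volume reaches a restart point, and some request needing $I$ arrived after the current broadcast began, this broadcast is aborted and begun anew. Such a \emph{restart} neither closes the session nor resets its volume.

The \emph{record} $x(I)$ is the largest volume reached so far by a session of $I$, initially $0$. We write $x_j(I)$ for its value when request $j$ arrives.

\paragraph{Juniors and seniors.}
A request $j$ that needs $I$ is at first a \emph{junior} of $I$. It becomes a \emph{senior} of $I$ as soon as a session of $I$ is opened, or the open session of $I$ has volume at least $R\,x_j(I)$. It remains a senior for as long as it needs $I$.

\paragraph{Tolls.}
For $z>0$ let $\pi(z)$ be the least number $2^m>z$ with $m\in\mathbb Z$, and let $\pi(0)=0$. For each item $I_i$ and each alive request $k$ there are two accounts, initially empty.
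\begin{itemize}
\item The \emph{junior account} of $(I_i,k)$ is full when it holds $\theta\,\pi(x(I_i))$. It is emptied whenever a session of $I_i$ is opened.
\item The \emph{senior account} of $(I_i,k)$ is full when it holds $\theta\,\pi(x(I_i)+2^{-i-k}\Delta)$. It is never emptied.
\end{itemize}
A junior $j$ of $I$ \emph{owes} the junior account of $(I,k)$ whenever $k\le j$ is alive and this account is not full. A senior owes the senior accounts in the same way.

Every alive request earns credit at unit rate. Credit earned during the warm-up is forfeited. A request pays into the accounts it owes, in a fixed order, as soon as it can: at once out of its savings, and at unit rate when its savings are exhausted. Credit paid into an account is never reused. An alive request is \emph{ready} if it owes nothing.

\paragraph{The \Toll{} algorithm.}
The \emph{leader} is the ready request of largest index. If there is none, the server idles. Otherwise let $I$ be the first item that the leader needs.
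\begin{itemize}
\item If the leader is a junior of $I$, open a session of $I$, update the payments, and choose the leader again. This takes no time.
\item If the leader is a senior of $I$, give the whole bandwidth to $I$.
\end{itemize}
Simultaneous events are handled in this order: completions, arrivals, restarts, promotions to senior, payments, choice of the leader.

\begin{fact}\label{fact:basic}
Let $I$ be an item of length $\ell$. For a session $G$ of $I$, let $X_G$ be its largest restart point below $\ell R/(R-1)$.
\begin{enumerate}
\item[(a)] The volume of $G$ is at most $\ell+X_G\le3\ell$.
\item[(b)] A completed broadcast of $I$ is received by all the seniors of $I$. Thus $I$ has seniors only while it has an open session.
\item[(c)] If $j$ is a junior of $I$, then no session of $I$ has been opened since its arrival, and $x(I)\le R\,x_j(I)$.
\item[(d)] $q_1\Delta\le2\,\OPT$.
\end{enumerate}
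\end{fact}

\begin{proof}
(a) A restart at volume $r$ aborts an incomplete broadcast begun at volume at most $r/R$. So $r-r/R<\ell$, that is, $r\le X_G$. At most $\ell$ is sent after the last restart.

(b) This is clear for a request that arrived before the session received any bandwidth. A senior $j$ that arrived at volume $u>0$ has seen the volume reach $R\,x_j(I)\ge Ru$, and $(u,Ru]$ contains a restart point.

(c) This follows from the rule for becoming a senior.

(d) Order the items chosen in the warm-up by the time at which $\cO$ delivers them to the first $q_1$ requests. Say that $m_r$ requests chose the $r$th item. Its length is at least $m_r\Delta/q_1$. Hence $\OPT\ge\sum_rm_r(m_1+\dots+m_r)\Delta/q_1\ge q_1\Delta/2$.
\end{proof}

Each pair $(j,I)$ with $I\in S_j$ causes at most one opening and one restart, so there are at most $3\sum_j|S_j|$ aborts, warm-up included. A request that stays junior during an open session has $x_j(I)>0$. The capacities of the accounts owed by a request therefore change finitely often, and the schedule has finitely many pieces. The total of all tolls is bounded, and every alive request is paying whenever the server idles. So $\ALG$ is bounded by a constant that depends only on the instance and on $\eps$.

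\section{Competitiveness of \Toll}\label{sec:upper}

We first show that little time is spent paying tolls (Lemma~\ref{lem:pay}). During the rest of the life of a request, the server works at speed $s$. We compare this work with the work of $\cO$ over the same life (Lemmas~\ref{lem:regular} and~\ref{lem:overrun}), and then bound the expected cost of the restarts (Lemma~\ref{lem:random}).

\paragraph{Fresh and stale payments.}
Let $D_k\le F_k$ be the total credit that request $k$ pays or forfeits, and let $w_k=a_k+D_k$. A payment made by request $j$ at time $t$ is \emph{fresh} if $t-a_j\le F_j^*/\theta$, and \emph{stale} otherwise. The fresh payments add up to at most $\OPT/\theta$.

The \emph{witness} of a stale payment of $j$ into an account of $(I,k)$ is the broadcast from which $j$ receives $I$ in $\cO$. Since $k\le j$ and $k$ is alive at the time $t$ of the payment,
\begin{equation}\label{eq:witness}
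\text{the witness lies in }[a_j,\,a_j+\theta(t-a_j)]\subseteq[a_j,t]\subseteq[a_k,c_k].
\end{equation}
For a request $k$ and an item $I$, we define:
\begin{itemize}
\item $N(I,k)$, the number of broadcasts of $I$ in $\cO$ lying in $[a_k,c_k]$;
\item $N'(I,k)$, the number of broadcasts of $I$ in $\cO$ lying in $[a_k,w_k+\theta F_k]$;
\item $Q(I,k)$, the total of the fresh payments into the two accounts of $(I,k)$, divided by $\theta$.
\end{itemize}
Then
\begin{equation}\label{eq:sums}
\sum_i\ell_iN(I_i,k)\le F_k,\qquad
\sum_i\ell_iN'(I_i,k)\le D_k+\theta F_k,\qquad
\sum_{i,k}Q(I_i,k)\le\frac{\OPT}{\theta^2}.
\end{equation}

\begin{lemma}[Tolls are cheap]\label{lem:pay}
$\sum_kD_k\le12\theta\,\ALG+2\,\OPT/\theta$.
\end{lemma}

\begin{proof}
Fix $I_i$ and $k$, and let $N=N(I_i,k)$. By Fact~\ref{fact:basic}(a), the senior account receives at most $6\theta\ell_i+2\theta\,2^{-i-k}\Delta$. None of this is stale if $N=0$.

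The openings of sessions of $I_i$ cut time into periods. In each period the junior account receives at most $6\theta\ell_i$, from requests that arrived in this period. If some of it is stale, the witness lies in the period. So at most $N$ periods see a stale payment.

By~\eqref{eq:sums}, the stale payments add up to at most $12\theta\,\ALG+2\theta\Delta$. We add the fresh payments and the forfeited credit $q_1\Delta$, and apply Fact~\ref{fact:basic}(d).
\end{proof}

\paragraph{The volume that overtakes a request.}
Fix $k$ and let $J=(w_k,c_k)$. Throughout $J$, request $k$ has earned more than it will ever spend, so it is ready. The server therefore works at speed $s$, for a leader of index at least $k$. As the leader owes nothing:
\begin{quote}
$(\star)$ Whenever $I$ is transmitted during $J$, the senior account of $(I,k)$ is full. Whenever a session of $I$ is about to be opened during $J$, the junior account of $(I,k)$ is full. A full account holds at least $\theta x(I)$.
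\end{quote}
Fix also an item $I$, of length $\ell$, that is transmitted during $J$. We drop the arguments $I$ and $k$. Let $G_1,\dots,G_p$ be the consecutive sessions of $I$, from the first that receives bandwidth during $J$ to the last that does. Then $G_2,\dots,G_p$ are opened during $J$. Let $\xi$ be the value of the record when $I$ starts receiving bandwidth in $J$.

\begin{lemma}[Inherited session]\label{lem:inherit}
If $G_1$ was opened at or before $w_k$ and $N'=0$, then $Q\ge\xi$.
\end{lemma}

\begin{proof}
Assume $\xi>0$. A request $j$ arriving after $w_k$ has $x_j\ge\xi$. It cannot become a senior until $G_1$ closes or reaches volume $R\xi>\xi$. By $(\star)$, the senior account holds at least $\theta\xi$ before either event. This amount was thus paid by requests that arrived by time $w_k$. By~\eqref{eq:witness}, a stale payment of such a request would have its witness in $[a_k,w_k+\theta F_k]$. As $N'=0$, the whole amount is fresh.
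\end{proof}

We call the first $\ell$ units of volume of a session \emph{regular}, and the rest its \emph{overrun}. The point of the next lemma is that $\ell N$ has coefficient $1$.

\begin{lemma}[Regular volume]\label{lem:regular}
The regular volume of $I$ sent during $J$ is at most $\ell(N+N')+(2+2R)Q$.
\end{lemma}

\begin{proof}
For $m<p$, let $z_m>0$ be the record when $G_{m+1}$ is opened. The volume of $G_m$ is at most $z_m$. Just before this opening, the junior account holds $\theta\pi(z_m)$, all of it paid since $G_m$ was opened. The second half of this amount was paid while $\pi(x)=\pi(z_m)$, hence while $x\ge z_m/2$. Call $G_m$ \emph{witnessed} if part of this second half is stale. For every other $m<p$, the second half consists of fresh payments worth at least $\theta z_m/2$. So the sessions $G_m$ with $m<p$ that are not witnessed have total volume at most $2Q$.

For each witnessed $G_m$, choose a request $j_m$ that made a stale payment in the second half. By Fact~\ref{fact:basic}(c), it arrived after $G_m$ was opened, and
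\begin{equation}\label{eq:young}
z_m\le2R\,x_{j_m}.
\end{equation}
Its witness lies between its arrival and the opening of $G_{m+1}$, so these witnesses are distinct. If $h$ sessions are witnessed, then $h\le N$.

It remains to account for the witnessed sessions and for $G_p$. Each of these $h+1$ sessions has regular volume at most $\ell$, so we are done if $N+N'\ge h+1$. Assume therefore that $N=h$ and $N'=0$. It suffices to show that one of these sessions receives at most $2RQ$ during $J$.

If $h=0$, then $N=0$ and all payments into the two accounts are fresh. By $(\star)$, the volume that $G_p$ receives during $J$ is at most $Q$.

If $h\ge1$, let $G_m$ be the first witnessed session and let $j=j_m$. The $N$ broadcasts of $I$ lying in $[a_k,c_k]$ are exactly the $h$ chosen witnesses, and none of them begins before $a_j$. By~\eqref{eq:witness}, all payments into the two accounts up to time $a_j$ are therefore fresh. We claim that $Q\ge x_j$.
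\begin{itemize}
\item Suppose that, during $J$ and before $j$ arrived, $I$ was transmitted or a session of $I$ was opened. The record does not change between the last such moment and $a_j$. By $(\star)$, one of the two accounts then held at least $\theta x_j$, all of it fresh.
\item Otherwise, $G_m$ was opened at or before $w_k$, since it was opened before $j$ arrived. Thus $m=1$. Moreover $\xi\ge x_j$, and Lemma~\ref{lem:inherit} applies.
\end{itemize}
By~\eqref{eq:young}, the volume of $G_m$ is at most $2RQ$.
\end{proof}

A session of an item of length $\ell$ \emph{counts for $k$} if its volume is at most $\ell/R$ at time $a_k$ and reaches $\ell$ by time $c_k$. Here a session that is not yet opened has volume $0$.

\begin{lemma}[Overruns]\label{lem:overrun}
The sessions of $I$ that do not count for $k$ receive at most $2\ell N'+2RQ$ of overrun during $J$.
\end{lemma}

\begin{proof}
If such a session receives overrun during $J$, it was already open at time $a_k$, with volume more than $\ell/R$. It is thus $G_1$, and $\xi>\ell/R$. Its overrun is at most $2\ell$. By Lemma~\ref{lem:inherit}, either $N'\ge1$ or $RQ\ge\ell$.
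\end{proof}

Let $Y_k$ be the sum of $X_G$ over the sessions $G$, of all items, that count for $k$. By Fact~\ref{fact:basic}(a), it bounds their overruns. Randomness is used only in the next lemma.

\begin{lemma}[Expected cost of the restarts]\label{lem:random}
$\E[Y_k]\le(\eps-\eps^2/3)\,\E[F_k]$.
\end{lemma}

\begin{proof}
Draw in advance a variable $U_{i,m}$ for the $m$th session of $I_i$, for all $i$ and $m$. Consider one such session $G$, and fix all the other variables. Records, seniority, tolls and the choice of the leader depend on restarts only through completions. No broadcast of $G$ can complete before the volume of $G$ reaches $\ell_i$. Until that moment, the execution is therefore independent of $U_{i,m}$, apart from the restarts of $G$ themselves. In particular, the event that $G$ exists and counts for $k$ is independent of $U_{i,m}$.

Now $X_G=\frac{\ell_iR}{R-1}R^{-V}$ with $V$ uniform in $(0,1]$, so $\E[X_G]=\ell_i/\ln R$. A session of $I_i$ that counts for $k$ receives at least $(1-1/R)\ell_i$ during $[a_k,c_k]$, and the total volume sent in this interval is at most $sF_k$. Hence
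\[
\E[Y_k]\le\frac{s\,\E[F_k]}{(1-1/R)\ln R}
\le\frac{1+\eps}{1/\eps+2}\,\E[F_k]
=\Big(\eps-\frac{\eps^2}{1+2\eps}\Big)\E[F_k],
\]
where we used $(1-1/R)\ln R\ge\ln R-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The server sends a volume $s(F_k-D_k)$ during $J$. We sum Lemmas~\ref{lem:regular} and~\ref{lem:overrun} over the items and use~\eqref{eq:sums}:
\[
s(F_k-D_k)\le F_k+3(D_k+\theta F_k)+5R\sum_iQ(I_i,k)+Y_k .
\]
Sum over $k$ and take expectations. Since $s+3\le5$, Lemmas~\ref{lem:pay} and~\ref{lem:random} give
\[
\Big(\frac{\eps^2}3-3\theta\Big)\E[\ALG]
\le5\,\E\Big[\sum_kD_k\Big]+\frac{5R}{\theta^2}\OPT
\le60\theta\,\E[\ALG]+\frac{6R}{\theta^2}\OPT .
\]
As $63\theta\le\eps^2/6$, the ratio is at most $36R/(\eps^2\theta^2)=O(e^{1/\eps}/\eps^6)$.
\end{proof}

\paragraph{The \Laps{} algorithm.}
For the upper bound of Theorem~\ref{thm:noabort}, fix $0<\beta\le1$. When $\nu$ requests are alive, \Laps{} shares the bandwidth equally among the $\lceil\beta\nu\rceil$ of largest index. Each spends its share arbitrarily on items that it needs. Nothing is aborted.

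\begin{lemma}\label{lem:laps}
With speed $s$, \Laps{} satisfies $\big(s(1-\beta/2)-2\big)\ALG\le(s/\beta)\,\OPT$.
\end{lemma}

\begin{proof}
Call the bandwidth spent by request $j$ \emph{overdue} if $\cO$ has already served $j$. If it is spent on $I_i$, charge it to the broadcast from which $j$ receives $I_i$ in $\cO$. Say that this broadcast begins at time $b$. All the volume charged to it is sent after $b$, by requests that arrived by $b$. None of them needs $I_i$ once $I_i$ has received $2\ell_i$ after $b$, so the charge is at most $2\ell_i$.

The overdue volume spent by requests $j\ge k$ while $k$ is alive is charged to broadcasts lying in $[a_k,c_k]$, so it is at most $2F_k$. Define the rank of $j$ as the current number of alive requests $k\le j$. Summing over $k$, the overdue volume weighted by rank is at most $2\,\ALG$.

At any time, the whole bandwidth weighted by rank is $s\big(\nu-(\lceil\beta\nu\rceil-1)/2\big)\ge s(1-\beta/2)\nu$. Each request that is still alive in $\cO$ contributes at most $s/\beta$ to this. Integrating over time gives $s(1-\beta/2)\ALG-(s/\beta)\OPT\le2\,\ALG$.
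\end{proof}

Taking $s=2+\eps$ and $\beta=\eps/s$ gives the ratio $2(1+2/\eps)^2$ of Theorem~\ref{thm:noabort}. Taking $\beta=1$ shows that \Equi{} itself is $(4+\eps)$-speed $(2+8/\eps)$-competitive, with no loss in $\delta$.

\section{Lower bounds}\label{sec:lower}

Fix a non-clairvoyant $s$-speed $c$-competitive algorithm. As in~\cite{KPV,EP03}, we request again items on which the algorithm has already worked. The three lower bounds share one construction. It limits the volume that the algorithm can abort during a burst of urgent requests, and also the volume that it can send overall.

\paragraph{Cycles.}
Let $B$ and $d$ be constants. In this section $O(\cdot)$ and $o(1)$ refer to $T\to\infty$, with the parameters of the bursts fixed, unless they involve $\eps$. An instance consists of $Z$ cycles. Each cycle starts with a \emph{burst} of duration $T$, during which new items of length at most $B$ are introduced. Each item is labelled \emph{short} or \emph{long}, and the label is hidden from the algorithm. An item receives the following single-item requests:
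\begin{itemize}
\item $W$ \emph{main} requests when it is introduced;
\item one \emph{echo}, at most $B$ time units later;
\item if it is short, one \emph{closing} request, $B$ time units after the end of the burst.
\end{itemize}
Our bursts will satisfy two conditions, uniformly over the cycles.
\begin{enumerate}
\item[(H1)] The expected number of items introduced in an interval of duration $z$ is $O(z+1)$. The number of items in the burst has second moment $O(T^2)$.
\item[(H2)] Some $1$-speed schedule broadcasts each item once, beginning no earlier than its introduction if it is short, and no earlier than its echo if it is long. In this schedule, the delays from introduction to completion have expected sum at most $dT+O(1)$.
\end{enumerate}
The \emph{reference schedule} follows (H2), without idling from time $T+B$ of the cycle onwards. Then, and not before time $T+B$, it broadcasts all the short items again. This serves every request, and the next cycle starts.

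Let $F_I$ be the flow time of a main request for $I$ in the algorithm's schedule. Call $I$ \emph{tardy} if its main requests are not served by the end of its burst. Let $V_I$ be the volume that $I$ receives until its last request is served, capped at three times its length $\ell_I$. For a quantity $X$, write $\av X=\E[X]/(ZT)$.

\begin{lemma}[Cycles]\label{lem:cycle}
One can choose $W$ and $Z$ as functions of $T$ so that
\begin{enumerate}
\item[(a)] $\av{\sum_IF_I}\le cd+o(1)$;
\item[(b)] $\av{\text{number of tardy items}}=o(1)$;
\item[(c)] $\av{\sum_IV_I}\le s\big(1+\av{\sum_{I\text{ short}}\ell_I}\big)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (H1), the echoes and closing requests cost the reference schedule $O(T^2)$ per cycle in expectation. With $W=\lceil T^2\rceil$ we get $\E[\ALG]\le cZW(dT+O(1))$. This gives (a), as $\ALG\ge W\sum_IF_I$. A tardy item either has $F_I\ge\sqrt T$ or is introduced in the last $\sqrt T$ time units of its burst. So (b) follows from (a) and (H1).

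If the schedule of (H2) has volume $z$ left at time $T+B$, its delays sum to at least $z^2/(2B)$. Hence $\E[z]=O(\sqrt T)$, and the total duration $H$ of the cycles satisfies $\av H=1+\av{\sum_{I\text{ short}}\ell_I}+o(1)$.

Let $V=\sum_IV_I$. At time $H+t$, at least $(V-sH-st)/(3B)$ items have an alive request. Integrating over $t\ge0$ gives $\ALG\ge\max(0,V-sH)^2/(6sB)$. Therefore $\E[V]\le s\,\E[H]+\sqrt{6sB\,\E[\ALG]}$. The last term grows at most as $\sqrt Z$, so (c) holds for $Z$ large enough.
\end{proof}

\paragraph{Random bursts.}
Let $A\ge1$, $C>0$ and $0<\sigma<1$. Set $L=e^C$ and $\lambda=(1-\sigma)/(A+C)$. Items are introduced by a Poisson process of rate $\lambda$, and each echo comes $L$ time units after the introduction. Lengths are independent. With probability $1/L$ an item is long and has length $AL$. Otherwise it is short, and the remaining probability is spread over $[1,L)$ with density $1/y^2$. Short items contribute $C$ to the mean length and long items contribute $A$. Moreover,
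\begin{equation}\label{eq:tail}
y\Pr[\ell>y]\ge1\qquad\text{for }1\le y<AL .
\end{equation}

Condition (H1) is clear. For (H2), make the long items available at their echo and the short ones at once, and share the bandwidth equally among the available unfinished items. Delaying the long items by $L$ preserves the law of a stationary marked Poisson process. Our items are thus a subset of the jobs of a stationary M/G/1 processor-sharing queue of load $1-\sigma$, and removing jobs delays no other job. The mean sojourn time in such a queue is the mean job length divided by one minus the load~\cite{Kle}. The expected sum of the delays is therefore at most $\lambda T\big((A+C)/\sigma+1\big)\le T/\sigma$. We take $d=1/\sigma$.

\begin{lemma}\label{lem:poisson}
Let $\omega=\av{\text{volume of the broadcasts aborted during the burst of their item}}$. Then $\omega\le s-1+\sigma+o(1)$, and
\begin{equation}\label{eq:poisson}
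2(1-\sigma)-A\Big(\omega+\frac c{\sigma L}\Big)\le s(1+\lambda C)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Every item that is not tardy has a complete broadcast within its burst. By Lemma~\ref{lem:cycle}(b), $(1-\sigma)+\omega\le s+o(1)$.

Consider an item $I$. Condition on the algorithm's coins, the earlier cycles, the introduction times in the burst, and the other items of the burst. The requests issued during the burst do not depend on $\ell_I$. Look at the execution in which $I$ is long, up to the first completion of $I$ or the end of the burst, whichever comes first. Call $I$ \emph{wasteful} if, in this execution, a broadcast of $I$ is aborted with progress at least $1$. Call it \emph{slow} if its echo falls within the burst and no broadcast of $I$ reaches progress $1$ before the echo. Both properties are determined by the conditioning, so they are independent of the actual length and label of $I$.

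If $I$ is wasteful, let $y$ be the progress at the first such abort. The same abort occurs whenever $\ell_I>y$. By~\eqref{eq:tail}, the conditional expected aborted volume of $I$ is at least $1$. Hence $\av{\text{number of wasteful items}}\le\omega$. If $I$ is slow, then $F_I\ge L$ whatever its length. By Lemma~\ref{lem:cycle}(a), $\av{\text{number of slow items}}\le c/(\sigma L)+o(1)$.

Discard the tardy items and those whose echo falls after the burst; they contribute $o(1)$. A remaining short item needs a second complete broadcast for its closing request. If a remaining long item is neither wasteful nor slow, its first complete broadcast begins before its echo, so it also needs a second one. Each wasteful or slow item contributes $A$ to the expected length of the long items. Thus
\[
\av{\textstyle\sum_IV_I}\ge2\lambda(A+C)-A\big(\omega+c/(\sigma L)\big)-o(1),
\]
and Lemma~\ref{lem:cycle}(c) gives~\eqref{eq:poisson}.
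\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Let $s=1+\eps$ with $\eps$ small. Take $\sigma=\eps^2$ and $A=\eps^{-1/2}$, and choose $C$ so that $\lambda=\eps+5\eps^{3/2}$. Then $C=(1-\sigma)/\lambda-A=1/\eps-O(1/\sqrt\eps)$. We have
\[
s(1+\lambda C)=(1+\eps)(2-\sigma-\lambda A)\le2+2\eps-\sigma-\lambda A .
\]
Letting $T\to\infty$ in Lemma~\ref{lem:poisson} yields
\[
\frac c{\sigma L}\ge\lambda-(\eps+\sigma)-\frac{2\eps+\sigma}A\ge\eps^{3/2}.
\]
Hence $c\ge\eps^{7/2}e^C=e^{1/\eps-O(1/\sqrt\eps)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noabort}]
The upper bound follows from Lemma~\ref{lem:laps}. If the algorithm never aborts, then $\omega=0$. Take $A=C^2$ and $\sigma=1/C$ in~\eqref{eq:poisson}, and let $T\to\infty$. We obtain $2(1-1/C)-cC^3e^{-C}\le s(1+1/C)$. Letting $C\to\infty$ gives $s\ge2$.
\end{proof}

\paragraph{Bursts against a deterministic algorithm.}
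We can now choose each length after watching the algorithm. Fix a small $\sigma>0$ and a large integer $K$, and let $M=K/(1-\sigma)$. A burst runs $K$ \emph{tracks} in parallel. On track $\kappa$, times and lengths are measured in the unit $u_\kappa=(12M)^{\kappa-1}$. A track runs consecutive \emph{rounds}, and starts new ones for as long as the burst lasts.

A round introduces one item at its time $0$, with an echo at time $2M$. Let $y(t)$ be the maximum of $1$ and of the largest progress reached by a broadcast of the item by time $t$ of the round. The length is left open until the first of the following events, with ties broken in this order:
\begin{itemize}
\item $t=M(y(t)+\sigma)$: the item is short, and we call it \emph{late};
\item $y(t)=2M$: the item is long;
\item a broadcast with progress at least $1$ is aborted: the item is short, and we call it \emph{cut}.
\end{itemize}
In each case we set $\ell=y(t)+\sigma\le3M$, which is consistent with all that the algorithm has seen. The round ends at its time $M\ell\ge t$. The items of a burst thus have total length $KT/M+O(1)=(1-\sigma)T+O(1)$. We take $B=3M^2u_K$, and (H1) is clear.

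For (H2), make the items available as before, and give priority to the lowest track. Each item becomes available within its round. In an interval of duration $z$, the items that become available on track $\kappa$ thus have total length at most $z/M+6Mu_\kappa$, in absolute units. The tracks below $\kappa$ together bring at most $(1-\sigma)z+u_\kappa$. Applying this bound from the last moment at which they had no backlog shows that they leave at least $\sigma z-u_\kappa$ free time in any interval of duration $z$.

An item of track $\kappa$ with absolute length $\ell\ge u_\kappa$ becomes available within time $\ell$ of its introduction. If the previous item of the track is finished, it completes within a further $2\ell/\sigma$. For $M\ge3/\sigma$ this is within its round, so the bound holds for all items by induction. We take $d=3/\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Let $\alpha$, $\gamma$ and $\zeta$ be the values of $\av{\cdot}$ for the total lengths of the cut, long and late items. Their sum is $1-\sigma+o(1)$. A late item has $F_I\ge M\ell_I$. By Lemma~\ref{lem:cycle}(a), $\zeta\le\sigma+o(1)$ if $K$ is large enough.

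A cut item loses a volume of at least $(1-\sigma)\ell_I$ before its first completion. Counting the volume sent during the bursts, Lemma~\ref{lem:cycle}(b) gives
\[
(2-\sigma)\alpha+\gamma\le s+o(1).
\]
A cut item that is not tardy must be sent once more for its closing request, so $V_I\ge(3-\sigma)\ell_I$. For a long item, the broadcast that reaches progress $2M$ is the first to reach progress $1$. It does so by time $M(1+\sigma)<2M$, so it cannot serve the echo, and $V_I\ge(2-\sigma)\ell_I$. By Lemma~\ref{lem:cycle}(c),
\[
(3-\sigma)\alpha+(2-\sigma)\gamma\le s(1+\alpha+\zeta)+o(1).
\]
Let $T\to\infty$ and then $\sigma\to0$, along subsequences on which $\alpha$ converges. In the limit $\gamma=1-\alpha$, so $1+\alpha\le s$ and $2+\alpha\le s(1+\alpha)$. Hence $s\ge1+1/(1+\alpha)\ge1+1/s$, that is, $s\ge(1+\sqrt5)/2$.
\end{proof}

\paragraph{Concluding remarks.}
The speed threshold is $2$ without aborts, with or without randomness, and it is $1$ when both are available. For deterministic algorithms that may abort, we only know that it lies between $(1+\sqrt5)/2$ and $2$. We have not treated speed exactly $2$ without aborts. At speed $1+\eps$, the logarithm of the optimal ratio lies between $1/\eps-O(1/\sqrt\eps)$ and $1/\eps+O(\log(1/\eps))$, and its second-order term remains to be determined.

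\end{document}
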